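\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}
\newtheorem{thm}[lma]{Theorem}
\newtheorem*{Thm}{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{prd}[lma]{Proposition-Definition}
\newtheorem{rmr}[lma]{Remark}

\begin{document}
\title[Covering $M_6$ by six affine open sets]{Covering the moduli space of
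genus 6 curves by six affine open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Looijenga conjectured that the moduli space $M_g$ of smooth curves is a union
of $g-1$ affine open sets. This is known for $g\leq 5$. We show that $M_6$ is a
union of six affine open sets. The least number of sets in an affine open cover
of $M_6$ is therefore either five, as conjectured, or six.
\end{abstract}
\maketitle

\section{Introduction}\label{Sintro}

Two theorems from the 1980s measure how far the moduli space $M_g$ of smooth
complex curves is from being affine. Diaz showed that its complete subvarieties
have dimension at most $g-2$, and Harer showed that its rational cohomology
vanishes above degree $\dim M_g+g-2$ (see \cite{D}, \cite{H}). Looijenga
proposed a common explanation: $M_g$ should be a union of $g-1$ affine open
sets (see \cite{FaL}, \cite{RV}).

Fontanari and Looijenga constructed affine stratifications of $M_g$ for
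$g\leq5$ (see \cite{FoL}), and Fontanari and Pascolutti proved the conjecture
in the same range, using theta constants (see \cite{FP}). In arbitrary genus,
Mondello bounded the Dolbeault cohomological dimension of $M_g$ by $2g-2$ (see
\cite{Mo}); this does not produce an affine cover. A proof of the conjecture was
announced in the preprint arXiv:math/9804078, but the later literature treats
the question as open. For $g\geq 6$ we know of no established bound other than
the trivial one, $\dim M_g+1$, which is sixteen for $g=6$. Here we lower
sixteen to six. {\em This falls one short of the conjecture, which remains open
in genus $6$.}

We work over $\BC$. We denote by $\lambda$ the Hodge class on the stack
$\ol{\cM}_6$ of stable curves, and by $\Delta_0,\dots,\Delta_3$ its boundary
divisors. Recall (see e.g. \cite{ACG} chapter XIV) that the ring
$R=\oplus_k H^0(\ol{\cM}_6,k\lambda)$ is finitely generated, and that $M_6$ is
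open in the normal projective variety $\mathrm{Proj}\,R$, with a complement
$\partial$ of codimension at least $2$. In particular, every section of
$k\lambda$ over $\cM_6$ lies in $R$. We call such a section a {\em form} of
weight $k$, and a {\em cusp form} if $k>0$ and it vanishes on $\partial$. The
locus where a cusp form does not vanish is an affine open subset of $M_6$.
Closures are taken in $M_6$ unless we say otherwise. We call a subset
$S\subset M_6$ {\em principal} if
\[
  S=\ol{S}\cap\{f\neq0\}\quad\text{for some cusp form }f.
\]
The intersection of a principal set with a closed set, or with the locus where
a form does not vanish, is again principal.

Our principal sets come from the following well known classification:
\begin{Thm}[see \cite{Sc}, \cite{SB}, \cite{Mu}, and \cite{CT} for the surfaces]
A smooth curve of genus $6$ is of exactly one of the following kinds:
hyperelliptic, trigonal, a plane quintic, or of Clifford index $2$. In the last
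case its canonical image is the complete intersection of a quadric and a unique
quintic surface $Y\subset\BP^5$, whose ideal is generated by the Pfaffians of a
$5\times5$ skew symmetric matrix of linear forms. If the curve is bi-elliptic
then $Y$ is a cone over a smooth elliptic normal quintic. Otherwise $Y$ is an
anticanonically embedded del Pezzo surface with at most du Val singularities.
There are seven such del Pezzo surfaces, one for each of the singularity types
$\emptyset$, $A_1$, $2A_1$, $A_2$, $A_1+A_2$, $A_3$, $A_4$.
\end{Thm}
We denote the hyperelliptic locus by $H$, the locus of plane quintics by $P$,
the bi-elliptic locus by $B$, and the locus of curves on the del Pezzo surface
of type $\Gamma$ by $S_\Gamma$. We set $N:=B\cup\bigcup_\Gamma S_\Gamma$. The
trigonal locus is the union of $T_0$ and $T_2$, which parametrize curves on the
scrolls $S(2,2)$ and $S(1,3)$ respectively. Finally, we let $T_2'\subset T_2$
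be the locus where no even theta constant vanishes, and set
$T_2'':=T_2\sm T_2'$.
\begin{thm}\label{thm:strata}
The following thirteen sets, which partition $M_6$, are principal:
\begin{enumerate}
\item\label{it:cliff2} the seven sets $S_\Gamma$, and $B$;
\item\label{it:special} the sets $P$, $T_0$, $T_2'$, $T_2''$, and $H$.
\end{enumerate}
\end{thm}
In the first part, the cusp forms are joint invariants of the quadrics through
the curve and the quadrics through $Y$. Their non-vanishing is checked on a
degenerate curve with many automorphisms. This way of using Kempf's theorem is
due to Morrison and Swinarski (see \cite{MS}, and also \cite{AFS}), and the
passage from invariants to divisors on $\ol{\cM}_g$ to Cornalba and Harris (see
\cite{CH}). In genus $6$, closely related invariant theory was developed for the
Hassett--Keel program by M\"uller, Fedorchuk and Zhao (see \cite{Mul},
\cite{Fe}, \cite{Z}). In particular, the first five positive thresholds we meet
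below are twice the first five walls which Zhao finds for curves in
$\BP^1\times\BP^2$. In the second part we use second Hilbert points, as in
\cite{FJ}, and theta constants, as in \cite{FP}.

A union of principal sets is principal when none of them meets the closure of
another. By following the five $g^1_4$s of a curve in $S_\Gamma$ as it becomes
trigonal or hyperelliptic, we cut and regroup the thirteen sets into six:
\begin{thm}\label{thm:six}
There are six cusp forms without a common zero on $M_6$. Hence $M_6$ is a union
of six affine open sets, and it admits an affine morphism to $\BP^5$.
\end{thm}
Fewer than five sets cannot suffice. Indeed, the complement of a nonempty affine
open set in $M_6$ is a divisor whose class is a positive multiple of $\lambda$,
and $\lambda^4\neq0$ in the rational Chow ring of $M_6$ (see \cite{Fa}).

\section{Proof of theorem \ref{thm:strata}}\label{sec:strata}

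We begin with equations for the singular del Pezzo quintics. Let $E$ be the
space of linear forms on $\BP^5$, with basis $z,a,b,c,d,e$. The quadrics
\[
  ad-bc,\qquad ae-bd,\qquad ce-d^2 \tag{$\ast$}
\]
cut out a cone over a cubic scroll, which is parametrized by
\[
  (z,a,b,c,d,e)=(x_1,\ sx_2,\ tx_2,\ s^2x_3,\ stx_3,\ t^2x_3).
\]
Each polynomial $h$ in the table below defines a quintic surface $Y$ on this
cone. The space $I_2(Y)$ of quadrics through $Y$ is spanned by ($\ast$), $sh$
and $th$; we call these five quadrics the {\em generators}.
\[
\begin{array}{c|l|l|l}
\Gamma & h & sh & th\\ \hline
A_1 & x_1x_2+(s^3+t^3)x_3^2 & za+c^2+de & zb+cd+e^2\\
2A_1 & x_1x_2+s^2tx_3^2 & za+cd & zb+d^2\\
A_2 & sx_1x_3+tx_2^2+t^3x_3^2 & zc+ab+de & zd+b^2+e^2\\
A_1+A_2 & x_1x_2+s^3x_3^2 & za+c^2 & zb+cd\\
A_3 & sx_1x_3+sx_2^2+t^2x_2x_3 & zc+a(a+e) & zd+b(a+e)\\
A_4 & sx_1x_3+sx_2^2+t^3x_3^2 & zc+a^2+de & zd+ab+e^2
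\end{array}
\]
To verify the first column, set $z=1$, and use $sh$ and $th$ to eliminate two
variables near the vertex of the cone. In rows $1,2,4$ we are left with the
$A_1$ singularity $ce=d^2$. In rows $3,5,6$ we are left with
\[
 e(a+be)+b^3=0,\qquad (a+b^2)(e+b^2)=b^4,\qquad a(e+b^2)+be^2=0,
\]
which have types $A_2$, $A_3$, $A_4$. Away from the vertex, $h=0$ is singular
only in rows $2$ and $4$. There it has one more singular point, of type $A_1$
and $A_2$ respectively, at which all coordinates except $e$ vanish. By
adjunction $\omega_Y=\cO_Y(-1)$. So these are the six singular del Pezzo
quintics.

We assign weights to the coordinates as follows. Here $w$ is the sum of the six
weights, and $r_\Gamma:=(w-12)/(w-6)$.
\[
\begin{array}{c|c|c|c|c}
\Gamma & \text{weights of }z,a,b,c,d,e & \text{weights of the generators}
  & w & r_\Gamma\\ \hline
A_1     & 1,3,3,2,2,2 & 5,5,4,4,4  & 13 & 1/7\\
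2A_1    & 1,4,3,3,2,1 & 6,5,4,5,4  & 14 & 1/4\\
A_2     & 1,3,2,4,3,2 & 6,5,6,5,4  & 15 & 1/3\\
A_1+A_2 & 1,5,4,3,2,1 & 7,6,4,6,5  & 16 & 2/5\\
A_3     & 1,3,2,5,4,3 & 7,6,8,6,5  & 18 & 1/2\\
A_4     & 1,4,2,7,5,3 & 9,7,10,8,6 & 22 & 5/8
\end{array}
\]
In each row the generators are homogeneous, and their weights add up to $2w-4$.
The singular points of $Y$ are the coordinate points of the variables of weight
$1$. If $Y$ is an elliptic cone, we choose coordinates in which its equations do
not involve $z$. We then give $z$ weight $0$ and the other coordinates weight
$1$. We define the {\em threshold} $r_Y$ to be $0$ if $Y$ is smooth, $r_\Gamma$
if $Y$ is in the table, and $1$ if $Y$ is an elliptic cone. Thus the eight sets
in part \ref{it:cliff2} of Theorem \ref{thm:strata} have distinct thresholds.

Let $C=Y\cap\{Q=0\}$ be a curve in $N$, and let $y\in\wedge^5S^2E$ be a
Pl\"ucker vector of $I_2(Y)$. Then $y\wedge Q$ is a Pl\"ucker vector of
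$I_2(C)$. By an {\em invariant of ratio $r$} we mean an $\SL(E)$ invariant
polynomial on $\wedge^5S^2E\oplus\wedge^6S^2E$ of bidegree $(p,q)\neq(0,0)$,
where $q/(p+q)=r$.
\begin{prd}\label{prd:limit}
Assume that $Y$ is singular. Let $Q_0$ be the part of $Q$ of weight $2$ if $Y$
is a del Pezzo surface, and of weight $0$ if $Y$ is a cone. Up to a nonzero
scalar $Q_0=z^2$, except in types $2A_1$ and $A_1+A_2$, where
\[
  Q_0=\alpha z^2+2\beta ze+\gamma e^2,\qquad\alpha\gamma\neq0.
\]
If $\Phi$ is an invariant of ratio $r$, then $\Phi(y,y\wedge Q)=0$ when $r<r_Y$,
and $\Phi(y,y\wedge Q)=\Phi(y,y\wedge Q_0)$ when $r=r_Y$.
\end{prd}
\begin{proof}
As $C$ is a smooth Cartier divisor on $Y$, the quadric $Q$ does not vanish at
any singular point of $Y$. This gives the shape of $Q_0$.

Let $\rho:\BC^*\to\GL(E)$ act with the weights above, and set $n=p+q$. Under
$\GL(E)$ the polynomial $\Phi$ is multiplied by $\det^{(10n+2q)/6}$. In the del
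Pezzo case $y$ has weight $2w-4$, so
\[
  \Phi(y,y\wedge Q)=\tau^{\epsilon}\,\Phi(y,y\wedge \tau^{-2}\rho(\tau)Q),
\]
where
\[
  \epsilon=n(2w-4)+2q-\frac{w(10n+2q)}{6}=\frac{n(w-6)}{3}(r_Y-r).
\]
For a cone, $y$ has weight $10$. The same formula holds without the factor
$\tau^{-2}$, and with $\epsilon=\frac{5n}{3}(1-r)$. Now let $\tau$ tend to $0$.
\end{proof}
For a one parameter subgroup $\sigma$ of $\SL(E)$ and a nonzero vector $x$ in a
representation, let $\mu(x)$ be the least $\sigma$ weight occurring in $x$. It
is additive on tensor products, and on products of polynomials. Recall that $x$
is {\em unstable} if all invariant homogeneous polynomials of positive degree
vanish on it. We will use Kempf's theorem (see \cite{K}) in the following form:
\begin{thm}[Kempf]\label{thm:Kempf}
If $x$ is unstable, and a reductive subgroup of $\GL(E)$ preserves the line
$\BC x$, then some one parameter subgroup $\sigma$ of $\SL(E)$ commutes with
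this subgroup and satisfies $\mu(x)>0$.
\end{thm}
In particular, if the subgroup acts irreducibly on $E$ then $x$ is not unstable.
\begin{prp}\label{prp:semistable}
For every curve in $N$, some invariant of ratio $r_Y$ does not vanish at
$(y,y\wedge Q)$.
\end{prp}
\begin{proof}
If $Y$ is smooth, then its automorphism group, the symmetric group on five
letters, acts irreducibly on $E=H^0(-K_Y)$. So $y$ is not unstable.

If $Y$ is singular, then by Proposition-Definition \ref{prd:limit} it suffices
to show that
\[
  x=y^{\otimes(n-q)}\otimes(y\wedge Q_0)^{\otimes q}
\]
is not unstable, for some $n,q$ with $q/n=r_Y$. The line $\BC x$ is preserved by
$\rho$. Assume that $x$ is unstable.

If $Y$ is a cone, the line is also preserved by the finite Heisenberg group of
the elliptic quintic, which fixes $z$ and acts irreducibly on
$\langle a,b,c,d,e\rangle$. So the subgroup $\sigma$ in Theorem \ref{thm:Kempf}
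is a rational multiple of the traceless part of $\rho$. As $\epsilon=0$ in the
previous proof, $\sigma$ fixes $x$, which is a contradiction.

In the remaining cases we apply Theorem \ref{thm:Kempf} to the image of $\rho$.
In types $A_1$ and $A_2$ we adjoin to it, respectively, the automorphism of $Y$
sending $(z,a,b,c,d,e)$ to
\[
  (z,\zeta a,b,\zeta^2c,\zeta d,e)\quad\text{or}\quad(z,-a,-b,c,d,e),
\]
where $\zeta$ is a primitive cube root of $1$. The resulting $\sigma$ preserves
the common eigenspaces of this group in $E$, which we call {\em blocks}. The
vector $y$ is the tensor product of the Pl\"ucker vectors $y_k$ of the weight
$k$ parts of $I_2(Y)$, and no generator has weight $2$. Hence
\[
  \mu(x)=n\mu(y)+q\mu(Q_0),\qquad\mu(y)=\sum_k\mu(y_k).
\]
By a {\em component} of a vector we mean a nonzero image of it under a linear
map which is equivariant for the group preserving the blocks. Passing to a
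component does not decrease $\mu$. For a block $U$, let $[U]$ be a generator of
$\det U$. The sum of $\mu$ over any basis of $U$ is at most $\mu([U])$, and
$\sum_U\mu([U])=0$. Therefore, to get the contradiction $\mu(x)\leq0$, it is
enough to find a product of $n$ components of $y$ and $q$ copies of $Q_0$ which
is {\em balanced}. By this we mean that its factors can be sorted into the same
number of groups for every block $U$, each group being either $[U]$ or a basis
of $U$.

In types $A_1$, $A_2$, $A_4$ the blocks are the six coordinate lines, and no
monomial occurs in two generators. So any choice of one monomial from each
generator gives a component of $y$. For $(n,q)=(7,1)$, $(9,3)$ and $(8,5)$
respectively, we have the balanced products
\[
\begin{aligned}
(bc)^7\cdot(ae)^7\cdot(ce)^3(d^2)^4\cdot(za)^5(de)^2\cdot(zb)^5(cd)^2\cdot z^2
  &=(zabcde)^{12},\\
(ad)^9\cdot(ae)^7(bd)^2\cdot(ce)^7(d^2)^2\cdot(zc)^9\cdot(zd)(b^2)^7(e^2)
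  \cdot(z^2)^3&=(zabcde)^{16},\\
(bc)^8\cdot(ae)^8\cdot(ce)^2(d^2)^6\cdot(zc)^5(de)^3\cdot(ab)^7(e^2)
  \cdot(z^2)^5&=(zabcde)^{15}.
\end{aligned}
\]

In type $A_3$ the only block which is not a line is $\langle a,e\rangle$.
Setting $v=a+e$, we have
\[
 y_5=zd+bv,\quad y_6=(ae-bd)\wedge(zc+av),\quad y_7=ad-bc,\quad y_8=ce-d^2.
\]
Both $ae\otimes zc$ and $bd\otimes av$ are components of $y_6$. For
$(n,q)=(6,3)$ we have the balanced product
\begin{multline*}
(bv)^6\cdot(ae\,zc)^5(bd\,av)\cdot(ad)^2(bc)^4\cdot(ce)^2(d^2)^4\cdot(z^2)^3\\
 =(zbcd)^{11}\,(ae)^4(av)^4(ev)^3.
\end{multline*}

In the last two types $U=\langle z,e\rangle$ is a block. We factor
$Q_0=\ell\ell'$ with $\ell,\ell'\in U$. Since $\alpha\gamma\neq0$, neither factor
is proportional to $z$ or to $e$. In type $A_1+A_2$ the other blocks are lines,
and
\[
 y_4=ce-d^2,\quad y_5=zb+cd,\quad y_6=(ae-bd)\wedge(za+c^2),\quad y_7=ad-bc.
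\]
Both $bd\otimes za$ and $ae\otimes c^2$ are components of $y_6$. For
$(n,q)=(5,2)$ we have the balanced product
\begin{multline*}
(ce)^5\cdot(zb)^4(cd)\cdot(bd\,za)^4(ae\,c^2)\cdot(ad)^4(bc)\cdot(\ell\ell')^2\\
 =(abcd)^9\,(ze)^5(z\ell)^2(z\ell')(e\ell').
\end{multline*}

In type $2A_1$ there is a second block of dimension two,
$U'=\langle b,c\rangle$, and
\[
 y_4=(ce-d^2)\wedge(zb+d^2),\quad y_5=(ae-bd)\wedge(za+cd),\quad y_6=ad-bc.
\]
The vector $y_4$ has the component $ce\wedge zb$ in
\[
 \wedge^2(U\otimes U')=(\det U\otimes S^2U')\oplus(S^2U\otimes\det U'),
\]
and hence the components $bc[U]$ and $ze[U']$. The vector $y_5$ has the
components $a^2[U]$ and $d^2[U']$. For $(n,q)=(4,1)$ we have the balanced
product
\begin{multline*}
(bc[U])^3(ze[U'])\cdot(a^2[U])^2(d^2[U'])^2\cdot(ad)^3(bc)\cdot\ell\ell'\\
 =(ad)^7\cdot[U]^5(z\ell)(e\ell')\cdot[U']^3(bc)^4.
\end{multline*}
This exhausts the cases.
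\end{proof}
Our next task is to turn invariants into cusp forms. We write $\delta_0$ for the
class of $\Delta_0$ on the stack.
\begin{lma}\label{lma:pencils}
Let $f$ be a form of weight $k>0$ which vanishes to order at least $m$ along
$\Delta_0$. If $k\leq8m$, then $f$ is a cusp form and vanishes on $H$. If
$k<8m$, then $f$ also vanishes on $T_0\cup T_2\cup P$.
\end{lma}
\begin{proof}
A Lefschetz pencil of irreducible curves $C$ of genus $g$ on a smooth rational
surface $X$ has $\lambda=g$ and $\delta_0=c_2(X)+C^2+4g-4$. Plane cubics, curves
of bidegree $(2,3)$ on $\BP^1\times\BP^1$, and plane quartics give
$\delta_0/\lambda=12$, $10$ and $9$. Attaching a fixed pointed curve at a base
point of the pencil, we get complete curves with the same ratios which sweep out
dense subsets of $\Delta_1$, $\Delta_2$ and $\Delta_3$. Curves of bidegree
$(2,7)$, curves of bidegree $(3,4)$, and plane quintics give
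$\delta_0/\lambda=52/6$, $8$ and $8$. They sweep out dense subsets of $H$,
$T_0\cup T_2$ and $P$. Finally, $f$ is a section of $k\lambda-m\delta_0$, so it
vanishes on every irreducible complete curve on which this class is negative.
\end{proof}
\begin{prp}\label{prp:forms}
After replacing an invariant $\Phi$ of ratio $r$ by a power, it defines a cusp
form $f_\Phi$, whose weight depends only on the bidegree of $\Phi$. On $N$ this
form is given by $\Phi(y,y\wedge Q)$. If $r<1$, it vanishes on $M_6\sm N$. If
$r=1$, it vanishes on $H$, and at any other curve $C$ it is given by evaluating
$\Phi$ on a Pl\"ucker vector of $I_2(C)$.
\end{prp}
\begin{proof}
Let $\BE$ and $\BE_2$ be the bundles with fibers $H^0(\omega_C)$ and
$H^0(\omega_C^2)$. Consider successively
\[
\begin{gathered}
 \cI=\ker(S^2\BE\to\BE_2),\qquad \cK=\ker(\BE\otimes\cI\to S^3\BE),\\
 \cJ=\mathrm{im}(\cK\otimes\BE^*\to\cI).
\end{gathered}
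\]
Let $\cU$ be the open substack of
$\ol{\cM}_6\sm(\Delta_1\cup\Delta_2\cup\Delta_3)$ where each of the three maps
in turn has its generic rank. On $\cU$ the sheaves $\cI$, $\cK$, $\cJ$ are
vector bundles of ranks $6$, $5$, $5$. The linear syzygies of a quadric section
of $Y$ are those of $Y$. Hence $\cU$ contains $N$, as well as the irreducible
nodal quadric sections of the smooth del Pezzo quintic, and at all these curves
the fiber of $\cJ$ is $I_2(Y)$. As $M_6\sm N$ has codimension $2$, the only
divisors which miss $\cU$ are $\Delta_1$, $\Delta_2$, $\Delta_3$. So $\lambda$
and $\delta_0$ form a basis of the rational Picard group of $\cU$ (see
\cite{AC}).

An invariant of bidegree $(p,q)$ gives a map
$(\det\cJ)^p\otimes(\det\cI)^q\to(\det\BE)^{(10p+12q)/6}$. This is a section of
$pL_1+qL_2$, where
\[
  L_1=\tfrac53\lambda-c_1(\cJ),\qquad L_2=2\lambda-c_1(\cI).
\]
Since $c_1(S^2\BE)=7\lambda$, and $c_1(\BE_2)=13\lambda-\delta_0$ by Mumford's
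formula, we have $L_2=8\lambda-\delta_0$.

By Propositions \ref{prd:limit} and \ref{prp:semistable}, some multiple of $L_1$
has a section which vanishes on $S_{A_1}$, and vanishes at no curve of $\cU$ on
the smooth del Pezzo quintic. A Lefschetz pencil of such curves has $\lambda=6$
and $\delta_0=47$. Therefore $L_1=\eta(47\lambda-6\delta_0)$ for a rational
number $\eta$. We have $\eta>0$, since there are no nonzero forms of negative
weight, and those of weight $0$ are constant.

Thus $\Phi$ defines a form of weight $k=47\eta p+8q$, which vanishes to order at
least $m=6\eta p+q$ along $\Delta_0$. As $8m-k=\eta p$, Lemma \ref{lma:pencils}
gives the vanishing statements. If $p=0$ the construction involves only $\cI$,
which is a subbundle of $S^2\BE$ over all non hyperelliptic smooth curves.
\end{proof}
On three of our strata, the degenerate curve in Proposition-Definition
\ref{prd:limit} depends on a parameter. The following lemma lets us pass from
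several cusp forms to a single one.
\begin{lma}\label{lma:parameter}
Let $S\subset M_6$ be irreducible and locally closed, and let $u$ be a regular
function on $S$. Let $f_0,\dots,f_l$ be cusp forms of the same weight, whose
common zero locus in $\ol S$ is $\ol S\sm S$. If the map
$(f_0:\dots:f_l):S\to\BP^l$ is constant on the fibers of $u$, then $S$ is
principal.
\end{lma}
\begin{proof}
Passing to powers, we may assume that the $f_i$ are sections of a line bundle on
$\mathrm{Proj}\,R$. If the map is constant, one of the $f_i$ has no zero on $S$,
and we are done. Otherwise the map equals $(p_0(u):\dots:p_l(u))$, where the
$p_i$ are polynomials without a common root; let $m>0$ be their maximal degree.
The quotients $f_i/p_i(u)$ glue to a nowhere vanishing section $\xi$ on $S$.

Regarded as binary forms of degree $m$, the $p_i$ have no common zero on
$\BP^1$. So every binary form of degree $m$ satisfies a monic homogeneous
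equation over the ring they generate. We apply this to the binary form
corresponding to the polynomial $1$. Let $A$ be the quotient of $R$ by the ideal
of forms vanishing on $S$, and let $J\subset A$ be the ideal generated by the
$f_i$. We find that $A[\xi]$ is a finite $A$ module, and that
$\xi^n\in JA[\xi]$ for some $n$.

Since $\xi$ is regular wherever some $f_i$ is nonzero, there is a $j$ with
$J^jA[\xi]\subset A$. Hence $\xi^{n(j+1)}\in J$. So this power of $\xi$ is the
restriction of a form in the ideal $(f_0,\dots,f_l)\subset R$. That form is a
cusp form which vanishes on $\ol S\sm S$, and nowhere on $S$.
\end{proof}
\begin{proof}[Proof of part \ref{it:cliff2} of Theorem \ref{thm:strata}]
Let $S$ be one of the eight sets, and let $r$ be its threshold. Note that $S$ is
irreducible. Choose finitely many invariants of ratio $r$ and of the same
bidegree, whose common zeros are those of all invariants of ratio $r$. Let
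$f_0,\dots,f_l$ be the associated cusp forms. By Propositions \ref{prd:limit}
and \ref{prp:semistable}, they have no common zero on $S$, and they vanish on
every stratum of larger threshold. Applying this to all eight sets, we see that
\[
 \text{the closure of a stratum of $N$ meets no stratum of smaller threshold.}
 \tag{$\dagger$}
\]
If $r<1$, the $f_i$ also vanish on $M_6\sm N$, by Proposition \ref{prp:forms}.
If $r=1$, then $S=B$ is closed in $M_6$. In both cases the common zero locus of
the $f_i$ in $\ol S$ is $\ol S\sm S$.

It remains to find the function $u$ required by Lemma \ref{lma:parameter}. On
$S_\emptyset$ the point $(f_0:\dots:f_l)$ is constant, as it depends only on
$Y$. On the other strata, by Proposition-Definition \ref{prd:limit}, it depends
only on the projective equivalence class of the pair $(Y,\{Q_0=0\})$. So it is
constant in types $A_1$, $A_2$, $A_3$, $A_4$ as well. In all these cases we take
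$u=0$.

In types $2A_1$ and $A_1+A_2$ the surface $Y$ is preserved by
$(z,a,b)\mapsto(\tau z,\tau^{-1}a,\tau^{-1}b)$. So the class of the pair is
determined by $u=\beta^2/\alpha\gamma$. Intrinsically,
\[
  u=\frac{Q(v_1,v_2)^2}{Q(v_1,v_1)\,Q(v_2,v_2)},
\]
where $v_1,v_2$ represent the two singular points of $Y$, and $Q$ is regarded as
a bilinear form. This does not depend on the choice of $Q$, because the line
through the singular points lies on $Y$. For $S=B$, the class of the pair is
determined by the $j$ invariant of the elliptic quintic, and we let $u$ be this
invariant.

To see that $u$ is regular, we pull it back to the (reduced) frame bundle of
$\BE$ over $S$, whose quotient by $\GL_6$ is $S$. There $\cJ$ defines a morphism
to the Grassmannian of five dimensional subspaces of $S^2E$. In the del Pezzo
cases it lands in one orbit, on which the unordered pair of singular points
varies algebraically. For $B$, the vertex of the cone is the kernel of a map of
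bundles of constant rank. Projecting from it gives a family of smooth elliptic
quintics, which is flat since its Hilbert polynomial is constant. In both cases
the pullback of $u$ is regular and invariant, so $u$ is regular.
\end{proof}
For the second part we need some facts about trigonal curves. We write $K$ for
the canonical class and $F$ for the unique $g^1_3$. A trigonal curve lies in
$T_2$ if and only if $K\sim3F+p$ for some point $p$, which is then unique. We
will also use that a curve of genus $6$ with a $g^2_5$ is either a plane quintic
or hyperelliptic. By semicontinuity, the sets
\[
  P\cup H,\qquad T_2\cup H,\qquad T_0\cup T_2\cup H
\]
are therefore closed. Finally, on a trigonal curve any point $x$ is a base point
of $|F+x|$, by Clifford's theorem.
\begin{lma}\label{lma:thetanull}
A curve in $T_2$ lies in $T_2''$ if and only if $F\sim p+2x$ for some point $x$,
possibly equal to $p$. In this case exactly one of its even theta constants
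vanishes. The set $T_2''$ is closed in $M_6$.
\end{lma}
\begin{proof}
Let $\theta$ be a theta characteristic with $h^0(\theta)\geq2$. The base point
free pencil trick and Riemann--Roch give
\[
  4-h^0(\theta-F)\leq h^0(\theta+F)=3+h^0(\theta-F).
\]
So $\theta\sim F+x+x'$ for two points $x,x'$, and $2x+2x'\sim F+p$. As $p$ is a
base point, we may assume that $x'=p$, and then $F\sim p+2x$. This determines
$x$, and hence $\theta$. Conversely, if $F\sim p+2x$, then
$\theta=F+p+x\sim2p+3x$ is a theta characteristic. It has $h^0(\theta)=2$, as
the curve has no $g^2_5$.

The set $T_2''$ is closed in $T_2$, so it remains to exclude a hyperelliptic
limit. Parity is constant in families, so such a limit would carry an even theta
characteristic of the form $2p+3x$. The canonical divisor $4p+6x$ is invariant
under the hyperelliptic involution, so $p$ and $x$ are Weierstrass points. But
then $h^0(2p+3x)=3$, which is a contradiction.
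\end{proof}
\begin{proof}[Proof of part \ref{it:special} of Theorem \ref{thm:strata}]
For a curve in $P$, $T_0$ or $T_2$, the space $I_2(C)$ is the space of quadrics
through the Veronese surface, the scroll $S(2,2)$, or the scroll $S(1,3)$,
respectively. The first two surfaces are preserved by $\SL_3$ and by
$\SL_2\times\SL_2$, which act irreducibly on $E$. By Theorem \ref{thm:Kempf},
their Pl\"ucker vectors are not unstable.

The third Pl\"ucker vector is unstable. Indeed, give weight $1$ to the four
coordinates of the twisted cubic in $S(1,3)$, and weight $-2$ to the two
coordinates of the line. Three of the six quadrics then have weight $2$, and
three have weight $-1$.

By Proposition \ref{prp:forms}, for each of $P$ and $T_0$ we get a cusp form
which has no zero on this set, and vanishes on $T_2\cup H$. So $P$ and $T_0$ are
principal.

Let $\Theta_k$ be the $k$th elementary symmetric function in the eighth powers
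of the $2080$ even theta constants. It is a Siegel modular form, so it defines a
form of weight $4k$. At general points of $\Delta_0,\dots,\Delta_3$, the numbers
of even theta constants which do not vanish are at most
\[
  2\cdot528,\qquad3\cdot528,\qquad10\cdot136,\qquad36\cdot36.
\]
Hence $\Theta_k$ is a cusp form for $k>1584$. A hyperelliptic curve has exactly
$\frac12\binom{14}{7}=1716$ non vanishing even theta constants. So
$\Theta_{1716}$ has no zero on the closed set $H$. By Lemma \ref{lma:thetanull},
$\Theta_{2079}$ has no zero on the closed set $T_2''$. Finally,
$T_2'=(T_2\cup H)\cap\{\Theta_{2080}\neq0\}$.
\end{proof}

\section{Proof of theorem \ref{thm:six}}\label{sec:six}

The first lemma is a variant of the method of Schmitt and Vogel (see \cite{SV})
for reducing the number of equations of a closed set.
\begin{lma}\label{lma:glue}
Let $S$ be principal, and let $Z\subset M_6$ be closed and disjoint from $S$.
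Then some cusp form vanishes on $Z\cup(\ol S\sm S)$ and has no zero on $S$.
Consequently, if $S_1,\dots,S_l$ are principal, and
$\ol{S}_i\cap S_j=\emptyset$ for all $i\neq j$, then $S_1\cup\dots\cup S_l$ is
principal.
\end{lma}
\begin{proof}
Write $S=\ol S\cap\{f\neq0\}$, where $f$ is a cusp form. In $\mathrm{Proj}\,R$,
the form $f$ vanishes on the intersection of $Z\cup\partial$ with the closure of
$S$. By the Nullstellensatz, some power of $f$ is a sum $f'+f''$ of forms of the
same weight, where $f'$ vanishes on $Z\cup\partial$ and $f''$ vanishes on $S$.
The form $f'$ is the one we want.

For the second claim, apply the first to $S_i$ and $\bigcup_{j\neq i}\ol S_j$,
for each $i$. Raise the resulting forms to a common weight, and add them.
\end{proof}
To apply the lemma we must know where the strata $S_\Gamma$ accumulate outside
$N$.
\begin{prd}\label{prd:pentad}
A {\em pentad} on a smooth curve of genus $6$ is a sequence of line bundles
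$G_1,\dots,G_5$ of degree $4$ such that
\[
 h^0(G_i)\geq2,\qquad h^0(K-G_i-G_j)\geq1\ \text{ for }i\neq j,\qquad
 G_1+\dots+G_5\sim2K.
\]
Every curve in $\ol S_\Gamma$ carries a pentad. It can be chosen with
\begin{itemize}
\item $G_1=G_2$ and $G_3=G_4=G_5$, if $\Gamma=A_1+A_2$;
\item $G_1=G_2=G_3=G_4$, if $\Gamma=A_3$;
\item $G_1=G_2=G_3=G_4=G_5$, if $\Gamma=A_4$.
\end{itemize}
In the last case there is an effective divisor $D$ of degree $2$ with
$2D\sim G_1$ and $5D\sim K$.
\end{prd}
\begin{proof}
The relative Picard variety of degree $4$ is proper over $\cM_6$, and all the
conditions are closed. So we may assume that the curve $C$ lies in $S_\Gamma$.

The minimal resolution $\tilde Y$ of $Y$ is a blow-up of the plane at four
points, possibly infinitely near. Let $l$ be the class of a line, and let $e_i$
be the total exceptional classes. Consider the five classes $l-e_i$ and
$2l-\sum e_i$. They add up to $-2K_{\tilde Y}$. By Riemann--Roch each has at
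least two sections, and $-K_{\tilde Y}$ minus any two of them is effective. None
of these sections vanishes on $C\in|-2K_{\tilde Y}|$, for degree reasons. Hence
the restrictions of the five classes to $C$ form a pentad.

The differences of the five classes are the twenty roots of the lattice
$K_{\tilde Y}^\perp\cong A_4$. The $(-2)$ curves generate a root subsystem of
type $\Gamma$, and they are disjoint from $C$. This gives the stated equalities,
after renumbering. In the last case, take $D\in|K-2G_1|$.
\end{proof}
\begin{lma}\label{lma:trigonal}
The sets $\ol S_{A_1+A_2}$ and $\ol S_{A_4}$ are disjoint from $T_0$. The set
$\ol S_{A_4}$, and the closure of $\ol S_{A_3}\cap T_0$, are disjoint from
$T_2'$.
\end{lma}
\begin{proof}
Let $G$ be a line bundle of degree $4$ with $h^0(G)\geq2$ on a trigonal curve.
If $G-F$ is not effective, the base point free pencil trick gives
$h^0(G+F)\geq4$. Then $K-G-F$ is a $g^1_3$. So either $G\sim F+x$ for some point
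$x$, or $G\sim K-2F$.

A curve in $T_0$ has bidegree $(4,3)$ on $\BP^1\times\BP^1$, with $F=\cO(1,0)$
and $K=\cO(2,1)$. The restriction sequences show that $\cO(2,-1)$ and
$\cO(-1,2)$ have no sections on the curve. The first of these bundles is
$K-2(K-2F)$, so at most one member of a pentad equals $K-2F$. The second is
$2K-5F$, so not all five members have the form $F+x$. Hence exactly one member
equals $K-2F$. By Proposition-Definition \ref{prd:pentad}, this excludes the
types $A_1+A_2$ and $A_4$.

In type $A_3$ the other four members are all equal to $F+x$ for one point $x$.
Adding up the members gives $4x\sim K-2F$. This relation persists in a limit
lying in $T_2$, where it reads $4x\sim F+p$. Then $x=p$ and $F\sim3p$. By Lemma
\ref{lma:thetanull}, the limit lies in $T_2''$.

Finally, consider a curve in $\ol S_{A_4}\cap T_2$, with the divisor $D$ from
Proposition-Definition \ref{prd:pentad}. Here $K-2F\sim F+p$, so in any case
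$2D\sim F+x$ for some $x$. Since $x$ is a base point, $D=x+x'$ and
$F\sim x+2x'$. The relation $5D\sim3F+p$ now becomes $2x\sim x'+p$. The curve is
not hyperelliptic, so $x=x'=p$. Again $F\sim3p$, and the curve lies in $T_2''$.
\end{proof}
\begin{lma}\label{lma:hyperelliptic}
The set $\ol S_{A_4}$ is disjoint from $H$.
\end{lma}
\begin{proof}
Suppose that curves $C_t$ in $S_{A_4}$ specialize to a hyperelliptic curve $C$.
After a base change, their divisors $D_t$ specialize to an effective divisor $D$
with $5D\sim K$. Canonical divisors on $C$ are sums of fibers of the
hyperelliptic map. So $L=\cO_C(D)$ is the hyperelliptic line bundle.

As a fifth root of $K$, the bundle $L$ extends uniquely over the universal
deformation of $C$, and this extension restricts to $\cO(D_t)$ on $C_t$. Let
$\cZ$ be the space of pairs consisting of a deformation of $C$ and an effective
divisor in the extension of $L$. The hyperelliptic curves, with the divisors in
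their pencils, form a smooth subspace of $\cZ$ of dimension $11+1=12$ through
$(C,D)$. We will show that the tangent space of $\cZ$ at $(C,D)$ has dimension
at most $12$. Then $\cZ$ coincides with this subspace near $(C,D)$. So the $C_t$
are hyperelliptic, which is a contradiction.

Let $s\in H^0(L)$ have divisor $D$. Trivialize $L$ locally by fifth roots of the
differential of a coordinate. A vector field $v$ then acts on $L$ by
$s\mapsto vs'+\frac15v's$. If $v$ is a cocycle defining a first order
deformation of $C$, then $s$ extends along it if and only if the class of
$vs'+\frac15v's$ vanishes in $H^1(L)$. We pair this class with
$\chi\in H^0(L^4)=H^1(L)^*$, and integrate by parts. This shows that $v$ must be
orthogonal to the quadratic differentials
\[
  4\chi\,ds-s\,d\chi=-s^5\,d(\chi/s^4).
\]
Since $h^0(L^4)=5$, these span a space of dimension $4$. So the image of the
tangent space of $\cZ$ in $H^1(T_C)$ has dimension at most $15-4=11$. The kernel
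is $H^0(L)/\BC s$, which has dimension $1$.
\end{proof}
Lemma \ref{lma:hyperelliptic} can also be deduced from Kontsevich and Zorich's
description of the components of strata of differentials (see \cite{KZ}).
\begin{proof}[Proof of theorem \ref{thm:six}]
By Theorem \ref{thm:strata} and Lemmas \ref{lma:glue}, \ref{lma:trigonal} and
\ref{lma:hyperelliptic}, there are cusp forms $\phi$ and $\psi$ such that
\begin{itemize}
\item $\phi$ vanishes on $\ol S_{A_3}\cap T_0$, and has no zero on $T_2'$;
\item $\psi$ vanishes on $\ol S_{A_4}$, and has no zero on $H$.
\end{itemize}
We use them to split $T_0$ and $P$, and partition $M_6$ into the six sets
\[
\begin{aligned}
X_0&=S_\emptyset,\\
X_1&=S_{A_1},\\
X_2&=S_{2A_1}\ \cup\ S_{A_2},\\
X_3&=S_{A_1+A_2}\ \cup\ S_{A_3}\ \cup\ (T_0\cap\{\phi\neq0\}),\\
X_4&=S_{A_4}\ \cup\ (T_0\cap\{\phi=0\})\ \cup\ T_2'\ \cup\
      (P\cap\{\psi\neq0\}),\\
X_5&=B\ \cup\ H\ \cup\ T_2''\ \cup\ (P\cap\{\psi=0\}).
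\end{aligned}
\]
By Theorem \ref{thm:strata}, every piece on the right is principal. We check
that in each row no piece meets the closure of another.

The configurations of singularities to which a du Val singularity deforms are
given by the full subgraphs of its Dynkin diagram (see e.g. \cite{Sl}). So $A_2$
does not deform to $2A_1$, and $A_3$ does not deform to $A_1+A_2$. The surfaces
$Y$ form a flat family over $N$, hence
\[
  \ol S_{2A_1}\cap S_{A_2}=\emptyset,\qquad
  \ol S_{A_1+A_2}\cap S_{A_3}=\emptyset.
\]
The intersections in the opposite order are empty by ($\dagger$). This settles
$X_2$, and the first two pieces of $X_3$. The closure of the third piece of
$X_3$ misses $N$. That piece misses $\ol S_{A_1+A_2}$ by Lemma
\ref{lma:trigonal}, and it misses $\ol S_{A_3}$ by the choice of $\phi$.

In $X_4$, the set $\ol S_{A_4}$ misses the second and third pieces by Lemma
\ref{lma:trigonal}, and the fourth by the choice of $\psi$. The closures of the
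second, third and fourth pieces lie in
\[
  (T_0\cup T_2\cup H)\cap\{\phi=0\},\qquad T_2\cup H,\qquad P\cup H,
\]
respectively. As $\phi$ has no zero on $T_2'$, each of these three sets misses
all the other pieces of $X_4$.

In $X_5$ the four pieces are disjoint and closed. For $T_2''$ this is Lemma
\ref{lma:thetanull}. The last piece equals $(P\cup H)\cap\{\psi=0\}$, since
$\psi$ has no zero on $H$.

By Lemma \ref{lma:glue}, each $X_i$ is principal. So there are cusp forms
$f_0,\dots,f_5$ such that $f_i$ has no zero on $X_i$. The six affine open sets
$\{f_i\neq0\}$ cover $M_6$. After raising the $f_i$ to a common weight, they
define an affine morphism $M_6\to\BP^5$.
\end{proof}

\end{document}
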